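# Exact Polynomial Time and Cook–Levin in Quantitative Type Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atkey gave two dependent type theories, one cons-free and one based on LFPL, whose programs run in time polynomial in a natural number input. Neither lets iterable data grow. We merge them and add linear *tokens*, each of which makes one piece of non-iterable data iterable. We prove that the terms of degree $d\ge1$ with $k$ tokens define exactly the functions computable in time $O(n^{d^{k+1}})$. In particular, all polytime functions on words are definable, and their definitions compose.

We then examine Atkey's proposal to derive the Cook–Levin theorem from an axiom that internalises soundness. With tokens, the derivation succeeds. Without them, the theory and the axiom have a model in which 3-SAT is NP-complete if and only if P = NP. Without the axiom, the theorem is unprovable.

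## 1 Introduction

A type theory for feasible computation should tell us which functions it expresses, how long they take, and what it can prove about them. Atkey [2024] built two such theories on Quantitative Type Theory (QTT) [McBride 2016; Atkey 2018]. In the *Cons-free* system, natural numbers can be copied but not built. In the *LFPL* system, which follows Hofmann [1999], they can be built but not copied. His main theorems say that, in either system, a term $n:^1\mathrm{Nat}\vdash M:^1T(n)$ has a realiser whose running time is bounded by some polynomial in $n$.

This leaves three questions. First, the upper and lower bounds are not matched degree by degree. Second, even $w\mapsto ww$ can only return its result in a form that later programs cannot iterate over. Simply typed LFPL, for which Glover and Hoffmann [2026] give the strongest known results, has the same limitation. Third, Atkey suggested that adding soundness as an axiom would yield the Cook–Levin theorem, and with it a synthetic complexity theory. We address all three, and find that the third depends on the second.

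### 1.1 Contributions and Content

1. We define one theory, PQTT, that contains both systems (Section 3). It adds tokens, shareable trees, and polynomial usages, which give iterators function types. We also show that one instance of the published reflection rule invalidates the original soundness theorems, and we repair it.

2. We prove soundness at all first-order input types, with an optimal exponent. Terms of degree $d$ with $k$ tokens define exactly the word functions computable in time $O(n^{d^{k+1}})$ on Atkey's machine (Theorems 6.1 and 6.2). The case $k=0$ gives every class $\mathrm{TIME}(n^d)$. The proof uses the realisability method of Dal Lago and Hofmann [2011] with a new resource monoid.

3. We validate an internal soundness axiom and derive from it that 3-SAT is NP-hard (Theorem 4.4). In Atkey's repaired systems, the axiom cannot give this result unless P = NP (Theorem 6.4). Tokens without the axiom cannot give it at all (Theorem 6.5).

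Section 2 explains the idea and fixes the cost model. Section 7 discusses earlier work. Our metatheory is classical set theory with one Grothendieck universe. The proofs have not been mechanised.

## 2 Affine Typing, Growth and Time

### 2.1 Paying for Growth

No polytime system can give doubling the type $\mathrm{Nat}\to\mathrm{Nat}$ and also iterate every closed function of that type. On the other hand, both of Atkey's systems can already build polynomially large *non-iterable* data. It is harmless to make such data iterable, provided that this happens a bounded number of times.

Linear typing can enforce that bound. We charge one token for each conversion, and programs cannot create tokens. Starting from size $n$, loops nested $d$ deep can build data of size $O(n^d)$. After $k$ conversions the iterable size is $O(n^{d^k})$, and a last nest of loops runs for $O(n^{d^{k+1}})$ steps. The soundness proof must show that nothing does better, even when tokens are stored in closures and spent inside loops.

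### 2.2 Machine Model

We use Atkey's untyped call-by-value machine, in which $i,j$ are variables:

$$E::= i\mid *\mid\mathsf{true}\mid\mathsf{false}\mid(i,j)\mid\lambda E\mid i\cdot j\mid\mathrm{let}\ E\ \mathrm{in}\ E\mid\mathrm{letpair}\ i\ \mathrm{in}\ E\mid\mathrm{if}\ i\ E\ E.$$

Values are $*$, booleans, pairs and closures. Each rule of the usual big-step environment semantics costs one step. A closure receives itself as an extra argument, so it may be recursive. A *program* is a closure. We freely use names and nested expressions, at a constant cost per construct.

Lists are represented by $(\mathsf{false},*)$ and $(\mathsf{true},(v_1,v_2))$. Numbers are represented by $\bar0=(\mathsf{true},*)$ and $\overline{n+1}=(\mathsf{false},\bar n)$. A function on binary words is *computable in time $T$* if a program computes it on lists of booleans in $T(n)$ steps. We write $O(n^e)$ for $O((n+1)^e)$. By the standard simulations, polynomial time on this machine is the usual class.

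We need two properties of the semantics.

- **Growth.** A step builds at most one pair. So a run of $t$ steps on a word of length $n$ returns a word of length $O(n+t)$.
- **Locality.** A step descends through at most one pair. So whether a program returns $\mathsf{true}$ within $t$ steps on a closure-free argument depends only on the nodes of that argument at depth at most $t$.

## 3 Polytime Quantitative Type Theory with Tokens

### 3.1 Polynomial Usages

A QTT judgement has the form $x_1:^{\rho_1}A_1,\dots,x_n:^{\rho_n}A_n\vdash M:^\sigma B$. The erased fragment, $\sigma=0$, is extensional type theory. Programs live in the fragment $\sigma=1$.

We keep the rules of Atkey [2024, Appendix A] for functions, pairs, the unit type $I$, identity types, the universe $\mathsf U$, booleans and non-iterable lists. The universe is also closed under our new type formers. Usages now come from the semiring $\mathbb N[X]$, and sub-usaging replaces $\rho$ by any $\rho+\pi$. Usage $X$ means "once in each round of a loop".

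The rules that scale contexts are as follows, where $\sigma'=0$ exactly when $\rho=0$:

$$\frac{\Gamma_1\vdash M:^1(x:^\rho A)\to B\quad\Gamma_2\vdash N:^{\sigma'}A}{\Gamma_1+\rho\Gamma_2\vdash M\,N:^1B[N/x]}\qquad\frac{\Gamma_1\vdash M:^{\sigma'}A\quad\Gamma_2\vdash N:^1B[M/x]}{\rho\Gamma_1+\Gamma_2\vdash(M,N):^1(x:^\rho A)\otimes B}$$

Abstraction binds $x$ at usage $\rho$. Pair elimination binds the components at usages $\rho$ and $1$. Case analysis adds the context of the scrutinee to one context shared by the branches. Omitted usages are $1$.

### 3.2 Iterable Types

We rename the Cons-free naturals $\mathrm{Clock}$. Their constructors exist only at $\sigma=0$, and there is a copying operation $\mathrm{dup}:\mathrm{Clock}\to\mathrm{Clock}\otimes\mathrm{Clock}$.

We keep the name $\mathrm{Nat}$ for the LFPL naturals. The constructors $\mathsf{zero}(z)$ and $\mathsf{succ}(z,n)$ each consume a diamond $z:\Diamond$. The type $\Diamond$ is a unit type at $\sigma=0$ and has no constructor at $\sigma=1$. The iterator is

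$$\frac{\begin{array}{c}\Gamma_1\vdash M:^\sigma\mathrm{Nat}\qquad\Gamma_2,z:^\sigma\Diamond\vdash N_0:^\sigma P(\mathsf{zero}(*))\\ \Gamma_3,z:^\sigma\Diamond,n:^0\mathrm{Nat},r:^\sigma P(n)\vdash N_1:^\sigma P(\mathsf{succ}(*,n))\end{array}}{\Gamma_1+\Gamma_2+X\Gamma_3\vdash\mathrm{rec}\ M\ \{\mathsf{zero}(z)\mapsto N_0;\ \mathsf{succ}(z,n;r)\mapsto N_1\}:^\sigma P(M)}$$

The iterator for $\mathrm{Clock}$ is the same without $z$. The $\beta$-laws hold whenever both sides are typable. Atkey's rules are the case where $\Gamma_2$ and $\Gamma_3$ have usage zero. A new constant $\mathrm{read}:\mathrm{Nat}\to\mathrm{Clock}\otimes\mathrm{Nat}$ links the two types. At $\sigma=0$ it is equal to the map $n\mapsto(n,n)$ defined by recursion.

As in Atkey's paper, $\mathrm{IList}\,A=(n:\mathrm{Nat})\otimes A^n$, where $A^0=I$ and $A^{n+1}=A\otimes A^n$. Its derived constructors $\mathrm{nil}$ and $\mathrm{cons}$ each take a diamond. We put $\mathrm{Word}=\mathrm{IList}\,\mathrm{Bool}$. Iteration with motive $A^n\to B$ now gives a function

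$$\mathrm{fold}:(f:^X\Diamond\to A\to B\to B)\to(\Diamond\to B)\to\mathrm{IList}\,A\to B.$$

Thus usage $X$ supplies the modality that Atkey [2024, §4.1] leaves to future work.

### 3.3 Trees and Tokens

The type $\mathrm{Data}$ consists of binary trees. In both fragments it has constructors $\mathsf{leaf}$ and $\mathsf{node}$, case analysis as for lists, and a copying operation $\mathrm{dup}$. Its recursor exists only at $\sigma=0$.

The type $\mathrm{Tok}$ has the same rules as $\Diamond$. Tokens are spent by the constant

$$\mathrm{mint}:\mathrm{Tok}\to\mathrm{Data}\to\mathrm{Nat}.$$

At $\sigma=0$, $\mathrm{mint}\,\theta\,a$ is equal to the length of the right spine of $a$.

### 3.4 Reflection of Realisability

The type $\mathbf R(A)$ is meant to contain the realisable elements of $A$. Atkey's rules are

$$\frac{0\Gamma\vdash M:^1A}{0\Gamma\vdash\mathbf R(M):^\sigma\mathbf R(A)}\qquad\frac{\Gamma\vdash M:^\sigma\mathbf R(A)}{\Gamma\vdash\mathbf R^{-1}(M):^{\sigma'}A}$$

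with $\sigma'$ arbitrary. This is too permissive.

**Proposition 3.1.** *If $\sigma=0$, $\sigma'=1$ is allowed, then neither of Atkey's systems is sound for polynomial time.*

*Proof.* By the time hierarchy theorem, some primitive recursive predicate $D$ on unary numbers is not decidable in polynomial time. It is definable at $\sigma=0$. Elimination and sub-usaging give

$$n:^1\mathrm{Nat}\vdash\mathbf R^{-1}\big(\mathrm{if}\ D\,n\ \mathrm{then}\ \mathbf R(\mathsf{true})\ \mathrm{else}\ \mathbf R(\mathsf{false})\big):^1\mathrm{Bool},$$

and this term denotes $D$. ∎

This does not contradict Atkey's Agda development, which does not cover the interpretation of the full theory. We require $\sigma'\le\sigma$, and from now on "Atkey's systems" include this restriction. To keep realisable functions closed under composition, we add an operation at $\sigma=0$:

$$\circledast:\mathbf R(A\to B)\to\mathbf R(A)\to\mathbf R(B),\qquad\mathbf R^{-1}(F\circledast M)\equiv\mathbf R^{-1}(F)\,\mathbf R^{-1}(M).$$

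We also add a constant $\mathrm{tok}:^0\mathbf R(\mathrm{Tok})$. It lets us supply any fixed number of tokens to a finished program. A running program cannot use it, because it is erased. Together with the axiom $\mathrm{quote}$ of Section 4.3, this completes PQTT.

### 3.5 Degrees and Sizes

The *degree* of a $\sigma=1$ derivation is the largest degree of its $\sigma=1$ premises, or $0$ if it has none, with three adjustments:

- the successor premise of an iterator counts with $1$ added;
- an argument or first component of usage $\rho\neq0$ counts with $\deg\rho$ added;
- $\mathrm{mint}$ has degree $1$.

For Atkey's systems, this is the nesting depth of non-erased iterators.

The *first-order types* are generated from $I$, $\mathrm{Bool}$, $\Diamond$, $\mathrm{Nat}$ and $\mathrm{Clock}$ by $A\otimes B$, $\mathrm{List}$ and $\mathrm{IList}$. An element $a$ has an evident machine representation $\ulcorner a\urcorner$, with diamonds represented by $*$. Let $m(a)$ count the diamonds in $a$, where $n:\mathrm{Nat}$ contains $n+1$. Let $c(a)$ be the largest clock in $a$, or $0$ if there is none. The *iterable size* of $a$ is $\|a\|=\max(m(a),c(a))$. A word $w$ has size $|w|+1$, and a $\mathrm{List}\,\mathrm{Bool}$ has size $0$.

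## 4 Programming and Proving with Tokens

### 4.1 Loops and Growth

**Lemma 4.1.** *Let $f:^1A\to A$ be closed and of degree $0$. For each $j$, a closed term $\mathrm{loop}_j^f$ of degree $j$ on $\mathrm{Clock}\otimes A$ denotes $(n,x)\mapsto(n,f^{(n+1)^j}x)$. For $K,d\ge1$, a closed term $\mathrm{grow}_{K,d}:^1\mathrm{Tok}\to\mathrm{Clock}\to\mathrm{Nat}$ of degree $d$ denotes $n\mapsto K(n+1)^d$.*

*Proof.* Put $\mathrm{loop}^f_0(n,x)=(n,f\,x)$ and

$$\mathrm{loop}^f_{j+1}(n,x)=\mathrm{let}\ (n_1,n_2)=\mathrm{dup}\ n\ \mathrm{in}\ \mathrm{rec}\ n_1\ \{\mathsf{zero}\mapsto\mathrm{loop}^f_j(n_2,x);\ \mathsf{succ}(\_;r)\mapsto\mathrm{loop}^f_j\,r\}.$$

This applies $\mathrm{loop}^f_j$ exactly $n+1$ times. For $\mathrm{grow}$, let $f$ add $K$ nodes to the right spine of a tree, run $\mathrm{loop}^f_d$ from $\mathsf{leaf}$, and apply $\mathrm{mint}$. ∎

### 4.2 Completeness

Present the machine as the usual CEK machine, whose states consist of an expression or value, an environment, and a stack of pending $\mathrm{let}$s. Code all of these in $\mathrm{Data}$. Each constructor is coded by a bounded pattern of nodes, with its last argument on the right spine.

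Let a variable lookup take one transition per environment entry passed. Then each transition inspects a bounded part of the state, copies some subtrees, and builds a bounded number of nodes. So it is given by a closed term $\mathrm{step}:^1\mathrm{Data}\to\mathrm{Data}$ of degree $0$. This term fixes ill-formed states and the final states $\mathrm{halt}(v)$.

Let $\mathrm{run}(e,t,x)$ be the state after $t$ transitions of the coded program $e$ on the coded argument $x$. A fixed program mentions boundedly many variable indices. On closure-free arguments it therefore takes $O(1)$ transitions per machine step.

Two terms of degree $1$ convert words to and from coded lists.

- $\mathrm{load}:\mathrm{Word}\to\mathrm{Nat}\otimes\mathrm{Data}$ returns the length and the code. It iterates with motive $\mathrm{Bool}^n\to\mathrm{Nat}\otimes\mathrm{Data}$. Each round codes one bit and spends its diamond on rebuilding the length.
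- $\mathrm{store}:\mathrm{Nat}\to\mathrm{Data}\to\mathrm{Word}$ decodes a list whose length is at most the first argument. Its zero case is $\lambda a.\,\mathrm{nil}\,z$. Its successor case sends a code of $b::a'$ to $\mathrm{cons}\,z\,b\,(r\,a')$, and anything else to $\mathrm{nil}\,z$.

**Theorem 4.2 (Completeness).** *Let $d\ge1$ and $k\ge0$, and let the word function $f$ be computable in time $O(n^{d^{k+1}})$. Then $f$ is denoted by a term*

$$\theta:^k\mathrm{Tok},\ w:^1\mathrm{Word}\vdash M:^1\mathrm{List}\,\mathrm{Bool}$$

*of degree at most $d$. The result type can be $\mathrm{Word}$ if $k=0$ and $|f(w)|\le|w|$, or if $k\ge1$ and $|f(w)|=O(|w|^{d^k})$.*

*Proof.* Fix a program for $f$. Choose $K$ so that $K(n+1)^{d^{k+1}}$ bounds both its number of transitions and its output length. In the last case of the theorem, also require $|f(w)|\le K(n+1)^{d^k}$.

Apply $\mathrm{load}$ to obtain $n_0=|w|$ and the coded input. For each $i<k$, use $\mathrm{read}$ and $\mathrm{grow}_{K,d}$ to obtain $n_{i+1}=K(n_i+1)^d$. Then $n_k+1\ge(n_0+1)^{d^k}$. Read a clock from $n_k$, and apply $\mathrm{loop}_d$ with body $\mathrm{step}^K$ to the initial state. The result is the final state, from which we extract the coded output.

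For a result in $\mathrm{Word}$, the hypotheses give $|f(w)|\le n_k$, so we apply $\mathrm{store}\ n_k$.

For a result in $\mathrm{List}\,\mathrm{Bool}$, define $g$ on $\mathrm{Data}\to\mathrm{List}\,\mathrm{Bool}$ as follows: $g\,r$ sends a code of $b::a'$ to $\mathsf{cons}(b,r\,a')$, and anything else to $\mathsf{nil}$. Running $\mathrm{loop}_d$ with body $g^K$ from $\lambda a.\,\mathsf{nil}$ builds a long enough decoder.

These stages are composed in sequence, so the degree is at most $d$. ∎

### 4.3 The Cook–Levin Theorem

A *problem* is a type $A$ with a predicate $P:A\to\mathsf U$. We use Atkey's definition of reduction and the certificate definition of NP. Here $\Leftrightarrow$ denotes functions in both directions, and we suppress $\mathbf R^{-1}$:

$$\begin{aligned}(A,P)\Rightarrow(B,Q)&=(f:\mathbf R(A\to B))\otimes\big((a:A)\to Q(f\,a)\Leftrightarrow P\,a\big),\\ \mathrm{NP}(A,P)&=(f:\mathbf R(A\otimes\mathrm{List}\,\mathrm{Bool}\to\mathrm{Bool}))\otimes\big((a:A)\to(\Sigma y.\ f(a,y)=\mathsf{true})\Leftrightarrow P\,a\big).\end{aligned}$$

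Certificates need no length bound, because they have size $0$. Let $\mathrm{Inst}=\mathrm{Nat}\otimes\mathrm{List}\,\mathrm{Bool}$, and define

$$\mathrm{Hard}(B,Q)=(P:\mathrm{Inst}\to\mathsf U)\to\mathrm{NP}(\mathrm{Inst},P)\to\big((\mathrm{Inst},P)\Rightarrow(B,Q)\big).$$

Write $x{\restriction}n$ for the list $x$ cut to at most $n$ bits. The maps $w\mapsto(|w|,w)$ and $(n,x)\mapsto x{\restriction}n$ make $\mathrm{Word}$ a definable retract of $\mathrm{Inst}$. So hardness covers all NP problems on words too.

Let $T_j$ be the $j$-th iterate of $n\mapsto(n+1)^2$. Every polynomial is bounded by some $T_j$. For first-order $A$ and $B$, the *internal soundness axiom* is the following constant, with codings into $\mathrm{Data}$ suppressed:

$$\mathrm{quote}:^0(f:\mathbf R(A\to B))\to\Sigma e.\,\Sigma j.\ (a:A)\to\mathrm{run}(e,T_j\|a\|,a)=\mathrm{halt}(f\,a).$$

The combinatorial part of Cook–Levin is a theorem of arithmetic, and we import it. Let $\Phi(e,j,w)$ be the word decoded from $\mathrm{run}(e,T_j|w|,w)$.

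**Fact 4.3 (Cook–Levin, arithmetical form).** *There is a primitive recursive map $(e,j)\mapsto(e',j')$ for which Heyting arithmetic proves that, for all $e,j,n,x$,*

$$\exists y.\ \mathrm{run}\big(e,T_jn,((n,x),y)\big)=\mathrm{halt}(\mathsf{true})\iff\Phi\big(e',j',\,1^n0\,(x{\restriction}T_jn)\big)\in\text{3-SAT}.$$

This is the usual proof of the theorem of Cook [1971] and Levin [1973]. By locality, only the first $T_jn$ bits of $x$ and $y$ matter. One stores the state as a shared graph, unrolls the transitions into a circuit, and converts the circuit to a 3-CNF. Correctness is an induction on transitions with a decidable invariant, and witnesses are translated explicitly in both directions. We do not repeat its formalisation. Gäher and Kunze [2021] mechanise a constructive proof for a call-by-value $\lambda$-calculus.

**Theorem 4.4 (Internal Cook–Levin).** *PQTT proves $\mathrm{Hard}(\mathrm{Word},\text{3-SAT})$.*

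*Proof.* We work at $\sigma=0$. This fragment interprets Heyting arithmetic, so it proves Fact 4.3. We must put the reduction into $\mathbf R$, although its code is only an erased variable.

Elements of $\mathbf R$ compose, by $\mathbf R(\lambda g\,f\,x.\,g(f\,x))\circledast g\circledast f$. Recursion on $e:\mathrm{Data}$ defines $\hat e:\mathbf R(\mathrm{Data})$ from $\mathbf R(\mathsf{leaf})$, $\mathbf R(\mathsf{node})$ and $\circledast$. Induction shows that $\mathbf R^{-1}\hat e=e$.

From $\mathrm{grow}_{1,2}$, $\mathrm{read}$ and $\mathrm{tok}$ we obtain $n\mapsto(n+1)^2$ in $\mathbf R(\mathrm{Clock}\to\mathrm{Clock})$. Recursion on $j$ then gives $\hat T_j$ with $\mathbf R^{-1}\hat T_j=T_j$.

Now define two closed programs:

$$\begin{aligned}U&:^1\mathrm{Tok}\to\mathrm{Data}\to(\mathrm{Clock}\to\mathrm{Clock})\to\mathrm{Word}\to\mathrm{Word},\\ V&:^1\mathrm{Tok}\to(\mathrm{Clock}\to\mathrm{Clock})\to\mathrm{Inst}\to\mathrm{Word}.\end{aligned}$$

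The program $U\,\theta\,e\,T\,w$ loads $w$, runs $e$ for $T|w|$ transitions, and extracts the coded output. The program $V\,\theta\,T\,(n,x)$ uses clock iterations to build the code of $1^n0\,(x{\restriction}Tn)$. Each then duplicates its coded list $a$ and returns $\mathrm{store}\,(\mathrm{mint}\,\theta\,a)\,a$. The right spine of $a$ is at least as long as the list it codes, so nothing is lost.

These descriptions are proved internally by induction on the numbers iterated over. Hence $\mathbf R(U)\circledast\mathrm{tok}\circledast\hat e\circledast\hat T_j$ has underlying function $\Phi(e,j,-)$, and $\mathbf R(V)\circledast\mathrm{tok}\circledast\hat T_j$ has underlying function $(n,x)\mapsto1^n0\,(x{\restriction}T_jn)$.

Let $f$ be a verifier for $(\mathrm{Inst},P)$. The axiom gives a code $e$ and a time bound $T_j(n+1)$. Final states are fixed, so after increasing $j$ by one we may use the bound $T_jn$. Then $P(n,x)$ is equivalent to the left side of Fact 4.3. The function on the right side is a composite of the two elements of $\mathbf R$ just constructed, the first taken at $(e',j')$. It is the required reduction. ∎

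## 5 Polytime Soundness via Realisability

Following Dal Lago and Hofmann, and Atkey, we relate each mathematical element to a machine value and a potential. Their monoids combine sizes either by sum or by maximum. Ours does both, and it also allows time to be converted into size.

### 5.1 Potentials

**Definition 5.1.** A *potential* is a tuple $\alpha=(m,s,p;c,h)\in\mathbb N[X]^3\times\mathbb N^2$. The components count diamonds, tokens, time, the largest clock and the largest tree height. The operation $\oplus$ adds $m,s,p$ and takes maxima of $c,h$. Scaling is given by $0\alpha=0$ and by $\rho\alpha=(\rho m,\rho s,\rho p;c,h)$ for $\rho\ne0$.

A potential is *finite* if $m$ and $s$ are constants. In that case put

$$\nu_0=1+\max(m,c),\qquad\nu_{i+1}=\nu_i+h+p(\nu_i)+1,\qquad\mathrm{size}(\alpha)=\nu_s,\qquad\mathrm{time}(\alpha)=p(\nu_s).$$

Otherwise size and time are $\infty$. We write $\alpha\succeq\beta$ if, for all $\rho$ and $\gamma$, the size and time of $\rho\alpha\oplus\gamma$ are at least those of $\rho\beta\oplus\gamma$.

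Potentials form a semimodule over $\mathbb N[X]$. By construction, $\succeq$ is a preorder preserved by $\oplus$ and by scaling. We write $\mathsf{dia}(n)$, $\mathsf{tk}$, $[p]$, $\mathsf{clk}(n)$ and $\mathsf{ht}(n)$ for the potentials with $m=n$, $s=1$, time $p$, $c=n$ and $h=n$ respectively, and all other components zero.

**Lemma 5.2.** *For all $\alpha$ and $n$:*

1. $\alpha\succeq0$;
2. $\mathsf{dia}(n)\succeq\mathsf{dia}(n)\oplus\mathsf{clk}(n)$;
3. $\mathsf{clk}(n)\oplus X\alpha\succeq\mathsf{clk}(n)\oplus(n+1)\alpha$;
4. $\mathsf{ht}(n)\oplus[1]\succeq\mathsf{ht}(n+1)$;
5. $\mathsf{tk}\oplus\mathsf{ht}(n)\succeq\mathsf{dia}(n+1)$.

*Proof.* Scale both sides by $\rho\neq0$ and add $\gamma$. We may assume that the left side is then finite. Unprimed letters refer to the resulting left side and primed letters to the right side.

(1) Each $\nu_i$ is monotone in $m,p,c,h$ and increasing in $i$.

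(2) The diamond count is at least $n$, so $\max(m,c')=\max(m,c)$. Nothing else changes.

(3) Finiteness forces $\alpha$ to have no diamonds or tokens. So the sides differ only in time, and $p(x)\ge p'(x)$ for $x\ge n+1$. Since $\nu_0=\nu_0'\ge n+1$, induction gives $\nu_i\ge\nu_i'\ge n+1$. Hence $p(\nu_s)\ge p'(\nu'_s)$.

(4) Here $h'\le h+1$ and $p=p'+\rho$. So $h+p(x)\ge h'+p'(x)$ for $x\ge1$. Induction gives $\nu_i\ge\nu_i'$, and the inequality for time follows.

(5) Finiteness forces $\rho$ to be a constant $r$. Then $s=s'+r$, $m'=m+r(n+1)$, $p=p'$, and $h\ge\max(n,h')$. Thus $\nu_r\ge\nu_0+r(n+1)\ge\nu_0'$. Induction gives $\nu_{r+i}\ge\nu_i'$. Take $i=s'$. ∎

We will use three consequences.

- If $\alpha\succeq\beta\oplus[t]$, then $t\le\mathrm{time}(\alpha)$ and $\mathrm{size}(\beta)\le\mathrm{size}(\alpha)$.
- If $\rho\ne0$, then $\rho\alpha\succeq\alpha$. This follows from (1), and from (3) with $n=0$.
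- For any polynomial $q$, repeated use of (3) gives $\mathsf{clk}(n)\oplus[q]\succeq[q(n+1)]$.

### 5.2 The Realisability Model

A *semantic type* $A$ is a set $|A|$ with a relation $v,\alpha\Vdash_Aa$ between values, potentials and elements. The relation must be upward closed in $\alpha$. We write $v,\alpha\Vdash^\rho a$ for "$\rho=0$ or $v,\alpha\Vdash a$".

A computation *yields $a$ from $\alpha$* if it returns some $v$ in some number $t$ of steps, and there is $\beta$ with $v,\beta\Vdash a$ and $\alpha\succeq\beta\oplus[t]$.

Underlying sets are the standard ones, and $\Diamond$ and $\mathrm{Tok}$ are singletons. The set $|\mathsf U|$ consists of the semantic types in the Grothendieck universe. The base types are realised as follows.

| Element | Value | Lower bound on potential |
|---|---|---|
| of $I$, $\mathsf U$ or an identity type | $*$ | $0$ |
| $b:\mathrm{Bool}$ | $b$ | $0$ |
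| of $\Diamond$ | $*$ | $\mathsf{dia}(1)$ |
| of $\mathrm{Tok}$ | $*$ | $\mathsf{tk}$ |
| $n:\mathrm{Nat}$ | $\bar n$ | $\mathsf{dia}(n+1)$ |
| $n:\mathrm{Clock}$ | $\bar n$ | $\mathsf{clk}(n)$ |
| $a:\mathrm{Data}$ | $a$ as tagged pairs | $\mathsf{ht}(\text{height of }a)$ |

The compound types are realised as follows.

- For $(x:^\rho A)\otimes B$, we have $(v_1,v_2),\alpha\Vdash(a,b)$ if $v_1,\alpha_1\Vdash^\rho a$ and $v_2,\alpha_2\Vdash b$ for some $\alpha_1,\alpha_2$ with $\alpha\succeq\rho\alpha_1\oplus\alpha_2$.
- A cons cell is realised as a tagged pair with $\rho=1$. The empty list needs potential $0$.
- For $(x:^\rho A)\to B$, we have $v,\alpha\Vdash f$ if applying $v$ to $u$ yields $f(a)$ from $\alpha\oplus\rho\alpha'$ whenever $u,\alpha'\Vdash^\rho a$.
- $\mathbf R(A)$ is the restriction of $A$ to the elements that have a realiser with a *static* potential.

There are two models. In the *full model*, all finite potentials are static. In the *flat model*, the static potentials are the finite ones with $s=0$.

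For a first-order type, induction shows that $v,\alpha\Vdash a$ exactly when $v=\ulcorner a\urcorner$ and $\alpha\succeq\mathrm{pot}(a)$. Here $\mathrm{pot}(a)=\mathsf{dia}(m(a))\oplus\mathsf{clk}(c(a))$, which has size $\|a\|+1$.

**Lemma 5.3.** *Let $A$ and $B$ be first-order, and let $f:|A|\to|B|$.*

*(a) If $f\in|\mathbf R(A\to B)|$, then a program computes $f(a)$ in time polynomial in $\|a\|$. In the flat model, also $\|f(a)\|\le\|a\|+K$ for a constant $K$.*

*(b) If a program computes $f(a)$ in time polynomial in $\|a\|$, and $\|f(a)\|$ is bounded, then $f\in|\mathbf R(A\to B)|$ in both models.*

*Proof.* (a) Let a realiser have static potential $\alpha$. Its running time $t$ on $a$ satisfies $\alpha\oplus\mathrm{pot}(a)\succeq\mathrm{pot}(f(a))\oplus[t]$. The time of the left side is polynomially bounded in $\|a\|$. If $\alpha$ has no tokens, the size of the left side is at most $\|a\|$ plus a constant.

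(b) Let the polynomial $q$ and the constant $K$ be the two bounds. Lemma 5.2(2) gives $\mathrm{pot}(a)\succeq\mathsf{clk}(\|a\|)$ and $\mathsf{dia}(K)\succeq\mathrm{pot}(f(a))$. So the program realises $f$ with potential $\mathsf{dia}(K)\oplus[q]$. ∎

### 5.3 Interpreting the Theory

We interpret annotated raw syntax by the usual partial function [Hofmann 1997]. The terms $\mathbf R(M)$ and $\mathbf R^{-1}(M)$ have the same denotation as $M$, and $\circledast$ denotes application.

Let $\Gamma$ have usages $\rho_i$. A *realised environment* for $\Gamma$ consists of $\vec a\in[\![\Gamma]\!]$, values $\vec v$ and potentials $\vec\alpha$, with $v_i,\alpha_i\Vdash^{\rho_i}a_i$. Its *weight* is $\Gamma\vec\alpha=\bigoplus_i\rho_i\alpha_i$.

**Proposition 5.4.** *The full model validates PQTT. The flat model validates PQTT without $\mathrm{tok}$. In each case, for every derivation of $\Gamma\vdash M:^1A$ of degree $d$, there are an expression $E$ and a polynomial $p$ of degree at most $d$ with this property: in every realised environment, $E$ yields $[\![M]\!]\vec a$ from $\Gamma\vec\alpha\oplus[p]$.*

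*Proof.* We prove validity and the existence of $E,p$ by simultaneous induction on derivations. Equality of terms is equality of denotations, and the type formers are operations on semantic types. Validity is therefore the standard argument for the set model, except for four rules.

- *Introduction of $\mathbf R$.* The context has usage zero. So each $\vec a$, with dummy values, is a realised environment of weight $0$. By induction and upward closure, $[\![M]\!]\vec a$ has a realiser with the static potential $[p]$.
- *The operation $\circledast$.* Static potentials are closed under $\oplus$. Apply one realiser to the other and use upward closure.
- *The constant $\mathrm{tok}$.* The potential $\mathsf{tk}$ is static in the full model.
- *The axiom $\mathrm{quote}$.* Suitable $e$ and $j$ exist by Lemma 5.3(a) and Section 4.2. Choose the least pair in a fixed enumeration.

We now construct $E$ and $p$. Below, $K$ is a sufficiently large constant, and $p_i$ is the polynomial for the $i$-th premise. The semiring $\mathbb N[X]$ has no zero divisors and no nontrivial zero sums. So, for $\rho\neq0$, an environment realised for $\Gamma_1+\rho\Gamma_2$ is realised for both $\Gamma_i$, and its weight is $\Gamma_1\vec\alpha\oplus\rho\,\Gamma_2\vec\alpha$.

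*Structural rules.* A variable costs one step. Sub-usaging follows from Lemma 5.2(1). Conversion, $\mathbf R$ and $\mathbf R^{-1}$ leave $E$ and $p$ unchanged. For $\mathbf R^{-1}$, the premise has $\sigma=1$ by our restriction. Units, booleans, $\mathsf{nil}$, reflexivity proofs and type codes are realised by constants.

*Abstraction.* The closure for the body realises the function with potential $\Gamma\vec\alpha\oplus[p_1+K]$. Indeed, any argument extends the realised environment and adds $\rho\alpha'$ to its weight.

*Application.* Suppose that $\rho\ne0$. Evaluate the function and the argument once each, and then apply. The induction hypotheses and the function clause give

$$\Gamma_i\vec\alpha\oplus[p_i]\succeq\beta_i\oplus[t_i]\quad(i=1,2),\qquad\beta_1\oplus\rho\beta_2\succeq\beta\oplus[t_3].$$

Scale the inequality for $i=2$ by $\rho$, and use $\rho[t_2]\succeq[t_2]$. This gives

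$$(\Gamma_1+\rho\Gamma_2)\vec\alpha\oplus[p_1+\rho p_2+K]\succeq\beta\oplus[t_1+t_2+t_3+K].$$

So $p=p_1+\rho p_2+K$ suffices, and it has the required degree. If $\rho=0$, we pass $*$ and do not evaluate the argument. Pairing and $\mathsf{cons}$ are handled in the same way.

*Pair elimination and case analysis.* The potential of the scrutinee dominates the weight of the newly bound variables. For pairs and lists this is the definition. For $\mathrm{Data}$ it holds because heights combine by maximum. Apply the induction hypothesis to the branch taken, and put $p=\sum_ip_i+K$.

The iterators and the remaining constants are treated next.

## 6 Realising Iteration and Growth

### 6.1 Iterators and Constants

Consider the iterator for $\mathrm{Nat}$. Let $p_1,p_2,p_3$ belong to the scrutinee, the zero case and the successor case. Its realiser evaluates the scrutinee to $\bar n$ and calls a recursive function $F$. On $\bar0$, $F$ runs the zero case. On $\overline{i+1}$, it computes $F(\bar i)$ and then runs the successor case. Diamonds and erased variables are bound to $*$.

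Put $\delta=\Gamma_3\vec\alpha\oplus[p_3+K]$. We claim that $F(\bar i)$ yields the $i$-th value of the recursion from

$$\mathsf{dia}(i+1)\oplus\Gamma_2\vec\alpha\oplus[p_2+K]\oplus i\delta.$$

For $i=0$, this is the hypothesis for the zero case. Passing from $i$ to $i+1$ adds $\mathsf{dia}(1)\oplus\delta$. Together with the potential of the previous result, this is what the hypothesis for the successor case requires. The constant $K$ pays for the call.

The potential of $\bar n$ dominates $\mathsf{dia}(n+1)$. By Lemma 5.2(1)–(3),

$$\mathsf{dia}(n+1)\oplus X\delta\ \succeq\ \mathsf{dia}(n+1)\oplus\mathsf{clk}(n)\oplus X\delta\ \succeq\ \mathsf{dia}(n+1)\oplus n\delta.$$

The context of the conclusion supplies $X\Gamma_3\vec\alpha$. So $p=p_1+p_2+X(p_3+K)+2K$ suffices. For $\mathrm{Clock}$, omit the diamonds and take $\mathsf{clk}(n)$ directly from the scrutinee.

Both operations $\mathrm{dup}$ are realised by $v\mapsto(v,v)$, because $\mathsf{clk}(n)$ and $\mathsf{ht}(n)$ are idempotent. The same code realises $\mathrm{read}$, by Lemma 5.2(2). A leaf needs no potential, and $\mathsf{node}$ needs only constant potential by Lemma 5.2(4).

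Finally, let $\mathrm{mint}$ be applied to a tree of height $h$ whose right spine has length $\ell\le h$. Traversing the spine builds $\bar\ell$ in at most $K(\ell+1)$ steps. By Lemma 5.2(5), and then (2) and (3),

$$\mathsf{tk}\oplus\mathsf{ht}(h)\oplus[KX]\ \succeq\ \mathsf{dia}(\ell+1)\oplus[KX]\ \succeq\ \mathsf{dia}(\ell+1)\oplus[K(\ell+1)].$$

So $\mathrm{mint}$ has a realiser with a polynomial of degree $1$. This completes the proof of Proposition 5.4. ∎

### 6.2 Soundness and Exactness

**Theorem 6.1 (Soundness).** *Let $\theta:^k\mathrm{Tok},\,x:^1A\vdash M:^1B$ have degree at most $d$, where $d\ge1$, $k\in\mathbb N$, $A$ is first-order, and $B$ is any type. Then there is an expression that, given $\ulcorner a\urcorner$, computes a realiser of $[\![M]\!](a)$ in $O(\|a\|^{d^{k+1}})$ steps. If $B$ is first-order, the result has size $O(\|a\|^{d^k})$, and size at most $\|a\|$ when $k=0$.*

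*Proof.* By Proposition 5.4, some expression yields the result from $k\,\mathsf{tk}\oplus\mathrm{pot}(a)\oplus[p]$, where $\deg p\le d$. For this potential, $\nu_0=\|a\|+1$ and $\nu_{i+1}=O(\nu_i^d)$. Hence $\nu_k=O(\|a\|^{d^k})$. The running time is at most $p(\nu_k)$. A first-order result $b$ satisfies $\|b\|+1\le\nu_k$. ∎

Taking $k=0$, with $A=\mathrm{Clock}$ or $A=\mathrm{Nat}$, recovers Atkey's two theorems for the repaired systems.

**Theorem 6.2 (Exact characterisation).** *Let $d\ge1$ and $k\ge0$. A word function $f$ is denoted by a term*

$$\theta:^k\mathrm{Tok},\ w:^1\mathrm{Word}\vdash M:^1\mathrm{List}\,\mathrm{Bool}$$

*of degree at most $d$ if and only if it is computable in time $O(n^{d^{k+1}})$. It is denoted by such a term with result type $\mathrm{Word}$ if and only if, in addition, $|f(w)|\le|w|$ when $k=0$, and $|f(w)|=O(|w|^{d^k})$ when $k\ge1$.*

*Proof.* Combine Theorems 4.2 and 6.1. The machine converts between the representations of $\mathrm{Word}$ and $\mathrm{List}\,\mathrm{Bool}$ in linear time. ∎

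**Corollary 6.3.** *The closed $\sigma=0$ terms of type $\mathbf R(\mathrm{Word}\to\mathrm{Word})$ denote exactly the polytime functions.*

*Proof.* Lemma 5.3(a) gives one direction. For the other, use Theorem 6.2 with $k=1$ and $d$ large, and supply $\mathrm{tok}$. ∎

### 6.3 Cook–Levin Needs Growth

A type *holds* in a model if its underlying set is nonempty. The flat model validates both of Atkey's systems, together with $\circledast$, $\mathrm{quote}$ and classical logic at $\sigma=0$. It even lets a reduction add a constant number of diamonds, so the next result does not depend on very short inputs.

**Theorem 6.4.** *In the flat model, the following are equivalent:*

1. *P = NP;*
2. *$\mathrm{Hard}(\mathrm{Word},\text{3-SAT})$ holds;*
3. *$\mathrm{NP}(B,Q)$ and $\mathrm{Hard}(B,Q)$ hold for some first-order $B$ and some $Q$.*

*The same is true if $\mathrm{Inst}$ is defined with $\mathrm{Clock}$ in place of $\mathrm{Nat}$.*

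*Proof.* We first show that instances of a first-order NP problem have short descriptions. Suppose that $\mathrm{NP}(B,Q)$ holds. By Lemma 5.3(a), the verifier has a program that takes at most $t=q(n)$ steps whenever $\|b\|\le n$, for a polynomial $q$.

Cut $\ulcorner b\urcorner$ below depth $t$. By locality, this does not affect acceptance, and certificates of length at most $t$ suffice. The cut value has $O(t^r)$ nodes, where $r$ depends only on $B$. This follows by induction on $B$: a number contributes $O(t)$ nodes, a pair contributes a sum, and a list contributes at most $t$ cut elements.

The pairs $(u,1^t)$ for which the program accepts $u$ with some certificate within $t$ steps form an ordinary NP language. Apply the ordinary Cook–Levin theorem to it. From $n$ and $\ulcorner b\urcorner$ we can then compute, in time polynomial in $n$, a 3-CNF $\varphi_{n,b}$ such that

$$|\varphi_{n,b}|=O(n^\kappa),\qquad\varphi_{n,b}\text{ is satisfiable}\iff Q(b)\text{ holds}.$$

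The integer $\kappa\ge1$ depends only on $B$ and the verifier.

(1)⇒(2). Take an NP problem on $\mathrm{Inst}$ and an input $a$. Compute $\varphi_{\|a\|,a}$, decide it in polynomial time, and return one of two fixed formulas. This function is in $\mathbf R$ by Lemma 5.3(b).

(2)⇒(3). The usual verifier for 3-SAT is in $\mathbf R$ by Lemma 5.3(b).

(3)⇒(1). Let $\kappa$ belong to $(B,Q)$. Let $P(n,x)$ say that $x{\restriction}n^{2\kappa}$ is a satisfiable 3-CNF. Then $\mathrm{NP}(\mathrm{Inst},P)$ holds by Lemma 5.3(b). Hardness gives a reduction $f$ to $(B,Q)$. By Lemma 5.3(a), it runs in time polynomial in $n$, and $\|f(n,x)\|\le n+K$ for a constant $K$.

Given a 3-CNF $x$ of length $\ell$, put $n=\lceil\ell^{1/(2\kappa)}\rceil$. In polynomial time we can compute $\varphi_{n+K,\,f(n,x)}$. This formula is equisatisfiable with $x$ and has length $O(\sqrt\ell)$. It is shorter than $x$ once $\ell$ exceeds a constant. After at most $\ell$ repetitions the formula has bounded length, and a finite table decides it. So 3-SAT is in P. ∎

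Consequently, a proof of Cook–Levin in Atkey's systems, from any axioms true in the flat model, would prove P = NP. Some restriction on $B$ is needed in (3). For $B=\mathrm{List}\,\mathrm{Bool}\to\mathrm{Bool}$, the predicate "accepts some list" is complete simply by currying.

**Choice trees.** Atkey defines NP using a datatype of choice trees, with a constructor $\mathsf{choice}:(\mathrm{Bool}\to\mathrm{ND}\,A)\to\mathrm{ND}\,A$. Theorem 6.4 holds for that definition too. Interpret trees as we did lists, using the function clause for the argument of $\mathsf{choice}$.

Along any path, each application is paid for from the remaining potential. So following a certificate down a realisable tree takes polynomial time, and Lemma 5.3(b) gives a verifier. Conversely, a verifier on $\mathrm{Inst}$ or $\mathrm{Word}$ gives a tree that chooses a certificate of polynomial length and checks it. This tree needs only polynomial potential, because the two branches of a choice share their potential.

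### 6.4 Cook–Levin Needs the Axiom

**Theorem 6.5.** *PQTT without $\mathrm{quote}$ does not prove $\mathrm{Hard}(\mathrm{Word},\text{3-SAT})$.*

*Proof.* Fix an oracle $O$. Add a machine instruction that tests a list $w$ for membership of $O$ in $|w|+1$ steps. Build the full model over this machine. Lemma 5.3 and Proposition 5.4 have the same proofs, except for the case of $\mathrm{quote}$.

The diagonalisation of Baker, Gill and Solovay [1975], carried out relative to SAT, gives an $O$ with $\text{3-SAT}\in\mathrm P^O\ne\mathrm{NP}^O$. Choose $L\in\mathrm{NP}^O\setminus\mathrm P^O$, and let $P(n,x)$ say that $x{\restriction}n\in L$. Then $\mathrm{NP}(\mathrm{Inst},P)$ holds by Lemma 5.3(b). By Lemma 5.3(a), a reduction from this problem to 3-SAT would put $L$ in $\mathrm P^O$. ∎

## 7 Related and Future Work

### 7.1 Related Work

**Linear types for polytime.** The core theory, the machine, and the definitions of iterable lists and reductions are Atkey's [2024]. The realisability method and the sum and maximum polynomial monoids are due to Dal Lago and Hofmann [2011]. They also add a modality to LFPL, which is the precedent for our usage $X$. Polynomial annotations go back to Bounded Linear Logic [Girard et al. 1992]. Doré [2025] studies the more explicit option of usages that depend on terms.

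Aehlig and Schwichtenberg [2002] and Glover and Hoffmann [2026] give explicit polynomial bounds for simply typed LFPL. A bound by nesting depth is likewise implicit in Atkey's proof. What we add is the accounting for growth and the exact match between upper and lower bounds. Glover and Hoffmann prove completeness for a minimal language, which we do not attempt. They represent size-increasing functions by changing the output type.

**Exact degrees and controlled growth.** Leivant [1995] and Marion [2009] characterise time $O(n^d)$ on register machines by first-order ramified recurrence. Dal Lago, Martini and Zorzi [2010] use sharing to handle trees in that setting. Our $\mathrm{mint}$ resembles declassification in tiered imperative languages [Hainry et al. 2024], except that linearity bounds its uses.

**Axiomatic complexity.** Arora, Impagliazzo and Vazirani observed that Cobham-style axioms for polytime relativise, whereas local checkability does not. Theorem 6.5 is a type-theoretic form of that observation. The last step of Theorem 6.4 is the known argument by repeated shrinking, which Chen, Flum and Müller [2011] use against parameter non-increasing kernels.

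### 7.2 Future Work

Theorem 6.2 is exact for a machine with constant-time sharing, and our completeness proof uses $\mathrm{Data}$ to simulate that sharing. We do not know whether the same degrees can be reached without it. Theorem 4.4 treats problems on $\mathrm{Inst}$ and on words, and does not cover arbitrary domains. Finally, we interpret $\mathrm{quote}$ by choosing codes classically. This leaves running programs unaffected, but a proof assistant would benefit from a version of the axiom that computes.

## References

- K. Aehlig and H. Schwichtenberg. 2002. A syntactical analysis of non-size-increasing polynomial time computation. *ACM TOCL* 3(3).
- S. Arora, R. Impagliazzo and U. Vazirani. Relativizing versus nonrelativizing techniques: the role of local checkability. Manuscript.
- R. Atkey. 2018. Syntax and semantics of Quantitative Type Theory. *LICS*.
- R. Atkey. 2024. Polynomial time and dependent types. *PACMPL* 8 (POPL), 76. Extended version: arXiv:2307.09145.
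- T. Baker, J. Gill and R. Solovay. 1975. Relativizations of the P =? NP question. *SIAM J. Comput.* 4(4).
- Y. Chen, J. Flum and M. Müller. 2011. Lower bounds for kernelizations and other preprocessing procedures. *Theory Comput. Syst.* 48.
- S. Cook. 1971. The complexity of theorem-proving procedures. *STOC*.
- U. Dal Lago and M. Hofmann. 2011. Realizability models and implicit complexity. *Theoret. Comput. Sci.* 412.
- U. Dal Lago, S. Martini and M. Zorzi. 2010. General ramified recurrence is sound for polynomial time. *EPTCS* 23.
- M. Doré. 2025. Dependent multiplicities in dependent linear type theory. arXiv:2507.08759.
- L. Gäher and F. Kunze. 2021. Mechanising complexity theory: the Cook–Levin theorem in Coq. *ITP*.
- J.-Y. Girard, A. Scedrov and P. Scott. 1992. Bounded linear logic. *Theoret. Comput. Sci.* 97.
- N. Glover and J. Hoffmann. 2026. LFPL: revisited and mechanized. *LICS*. arXiv:2605.12893.
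- E. Hainry, B. Kapron, J.-Y. Marion and R. Péchoux. 2024. Declassification policy for program complexity analysis. arXiv:2401.14957.
- M. Hofmann. 1997. Syntax and semantics of dependent types. In *Semantics and Logics of Computation*.
- M. Hofmann. 1999. Linear types and non-size-increasing polynomial time computation. *LICS*.
- D. Leivant. 1995. Ramified recurrence and computational complexity I. In *Feasible Mathematics II*.
- L. Levin. 1973. Universal sequential search problems. *Problems Inform. Transmission* 9(3).
- J.-Y. Marion. 2009. On tiered small jump operators. *LMCS* 5(1:7).
- C. McBride. 2016. I got plenty o' nuttin'. In *A List of Successes That Can Change the World*.
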